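\documentclass[11pt, onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{note}{Remark}
\newtheorem{ex}{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bx}{\mathbf{x}}

\title{A Short Proof of the Subspace-Chain Theorem for Distributed Linear Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X_1,\ldots,X_m$ be dependent sources over $\Fq$, encoded separately by linear maps for a receiver that wants a subspace $W$ of their linear combinations. Lalitha, Prakash, Vinodh, Kumar and Pradhan showed that normalized entropy singles out a unique chain of subspaces. The chain identifies the best superspace of $W$ to decode with a common matrix, and it leads to a nested code whose sum rate never exceeds the Slepian-Wolf sum rate.

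We give a short, self-contained proof of these results in full generality. It rests on one observation: a matrix that allows two subspaces to be decoded also allows their sum to be decoded. At each rate there is therefore a largest decodable subspace, and the chain is the list of these subspaces. The only probabilistic input is a single coding theorem, proved without typical sets. Once it is available, no further entropy inequality is needed, nor is a coding theorem with side information.
\end{abstract}

\section{Introduction} \label{sec:intro}

K\"orner and Marton \cite{KorMar} showed that the modulo-two sum of two correlated binary sources can sometimes be delivered at a lower sum rate than the Slepian-Wolf (SW) scheme \cite{SleWol} needs for the sources themselves. Their two encoders apply the same matrix, so the receiver can add the two syndromes and decode the sum directly. Lalitha \textit{et al.} \cite{Lal} extended this scheme to $m$ sources and a subspace of linear combinations. They found that a larger subspace may be cheaper to decode than the one demanded, and their main theorem describes the best choice through a chain of subspaces that depends only on the source distribution.

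In \cite{Lal}, the coding theorem, the chain and the optimality of the chain are established by three separate arguments. In this paper we show that the first of these already contains the other two.

\subsection{System Model} \label{sec:model}

The model is that of \cite{Lal}. The random variables $X_1,\ldots,X_m$ take values in $\Fq$, have an arbitrary joint distribution, and are linearly independent as functions on the sample space. Their span $V=\langle X_1,\ldots,X_m\rangle$ thus has dimension $m$. The sources emit $n$ i.i.d.\ copies of $(X_1,\ldots,X_m)$, and each $Z\in V$ gives rise to a column $\mathbf{Z}\in\Fq^n$. The \emph{block} of a subspace $U\subseteq V$ is the random linear map
\[
\bx_U : U\to\Fq^n, \qquad Z\mapsto\mathbf{Z}.
\]
After a choice of basis, it is an $(n\times\dim U)$ matrix with i.i.d.\ rows. Logarithms are to base $2$.

\textit{Encoder}: Source $i$ sends the product of a $(k_i\times n)$ matrix with $\mathbf{X}_i$. Its rate is $\frac{k_i}{n}\log q$.

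\textit{Receiver}: The receiver must recover $\bx_W$ for a given nonzero subspace $W$. Its probability of error is denoted by $P_e^{(n)}$.

\textit{Achievability}: A tuple $(R_1,\ldots,R_m)$ is achievable if, for each $\delta>0$, there are codes with $P_e^{(n)}\to0$ in which source $i$ has rate at most $R_i+\delta$ for all large $n$.

\subsection{Our Work}

Three approaches are studied in \cite{Lal}.

\textit{Common Code (CC) approach}: All sources use the same matrix $A$. The receiver forms the \emph{syndrome} $A\bx_W$ by linearity, and decodes from this syndrome alone. The least achievable rate per source is denoted by $R_{\text{CC}}(W)$.

\textit{Selected Subspace (SS) approach}: The CC approach is applied to the best superspace of $W$, giving the rate $R_{\text{SS}}(W)=\min_{U\supseteq W}R_{\text{CC}}(U)$.

\textit{Nested Codes (NC) approach}: Each source uses an initial set of rows of one matrix, and the receiver decodes in stages.

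The main result of \cite{Lal} is the existence of the chain together with the resulting formula for $R_{\text{SS}}$ \cite[Theorems 3 and 5]{Lal}. It appears below as Theorems \ref{thm:chain} and \ref{thm:SS}. We also reprove the formula for $R_{\text{CC}}$ on which it rests (Theorem \ref{thm:CC}), and the NC sum rate with both of its comparisons (Theorem \ref{thm:NC}). No result of \cite{Lal} is assumed. The idea of the proof is already visible in a three-source variant of \cite[Example 1]{Lal}.

\begin{ex} \label{ex:intro}
Let $Y_1,Y_2,Y_3$ be independent Bernoulli variables with parameters $0<p_1<p_2<p_3=\frac12$, and let
\[
X_1=Y_1+Y_2+Y_3,\qquad X_2=Y_2+Y_3,\qquad X_3=Y_3
\]
over $\mathbb{F}_2$. Suppose that $W=\langle Y_1+Y_2\rangle$. The CC approach needs rate $H(Y_1+Y_2)$, which exceeds $H(Y_2)$. However, one random matrix of rate just above $H(Y_2)$ allows both $Y_1$ and $Y_2$ to be decoded, and hence all of $\langle Y_1,Y_2\rangle$. As the rate passes $H(Y_1)$, $H(Y_2)$ and $1$, the largest decodable subspace grows through
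\[
\{0\}\ \subsetneq\ \langle Y_1\rangle\ \subsetneq\ \langle Y_1,Y_2\rangle\ \subsetneq\ V.
\]
This is the chain (see Lemma \ref{lem:indep}), and $R_{\text{SS}}(W)=H(Y_2)$ is the rate at which it first contains $W$.
\end{ex}

In general, we \emph{define} the chain as the list of largest decodable subspaces. It is then increasing by definition, and optimal for the SS approach by definition. It remains only to recognize it as the chain of \cite{Lal}, which takes one linear identity. This replaces the three lemmas and the closure argument of \cite[Appendix B]{Lal}, as well as the induction and the lower bound of \cite[Appendix D]{Lal}.

\subsection{Other Related Work}

Entropy is submodular on subspaces, so the chain is an instance of a Harder-Narasimhan filtration \cite{HarNar}, \cite{Gra}. Versions for modular lattices are given in \cite{Ran}, \cite{Cor}. The shortest treatment known to us for a submodular function on subspaces is that of Breuillard and de Saxc\'e \cite[Sec.~1.3]{BreSax}. They apply submodularity once to find each step of the chain, and again, within an induction, to compare an arbitrary subspace with the chain. A second route is the theory of principal partitions \cite{Fuj}, which is connected to Harder-Narasimhan filtrations in \cite[Sec.~4]{IwaOkiSom}. There one minimizes a parametric function and shows by uncrossing that the minimizers form a lattice and move monotonically with the parameter. Our function $f_\lambda$, and the use of its breakpoints, come from that theory.

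In Arakelov geometry, a step of the filtration is written as the sum of all subspaces whose minimal slope exceeds a threshold; see \cite[Sec.~4.3]{CheMor}. Our $M_\lambda$ is the same construction with the signs reversed. In \cite[Sec.~2.2]{CheJea}, an analogue of our Lemma \ref{lem:sum} is derived from a convexity hypothesis.

All of these arguments start from submodularity or a substitute for it. To yield a statement about rates, each must also be combined with a coding theorem. Our contribution is the observation that the coding theorem makes the separate structural argument unnecessary. We have not found this derivation in the literature.

On the coding side, our maximum-likelihood estimate is a standard random-coding union bound (see, e.g., \cite{CheEffKos}), and the classification of errors by their kernel is taken from \cite{Lal}. The nested encoders are those of \cite{Lal}; see also \cite{KriPra}. Our analysis of them was prompted by \cite[Corollary 8]{Lal}, which notes that side information from the chain does not lower the rate per encoder.

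Section \ref{sec:NE} sets up notation and Section \ref{sec:CC} treats the CC approach. The chain and the SS rate are obtained in Section \ref{sec:chain}, and nested codes are analyzed in Section \ref{sec:NC}. Three of the proofs are placed in the appendices.

\section{Normalized Entropy} \label{sec:NE}

Let $\rho_U$ be the dimension of a subspace $U$, and let $\cH(U)$ be the joint entropy of its elements. For $T\subsetneq U$, the \emph{normalized conditional entropy} is
\[
\cH_N(U|T)\ =\ \frac{\cH(U)-\cH(T)}{\rho_U-\rho_T}.
\]
For real $\lambda$, define
\[
\phi(U)\ =\ \max_{T\subsetneq U}\cH_N(U|T), \qquad\qquad f_\lambda(U)\ =\ \cH(U)-\lambda\rho_U,
\]
with the convention $\phi(\{0\})=-\infty$. For $T\subsetneq U$ we have the identity
\begin{equation} \label{eq:identity}
f_\lambda(U)-f_\lambda(T)\ =\ (\rho_U-\rho_T)\bigl(\cH_N(U|T)-\lambda\bigr).
\end{equation}
Consequently,
\begin{equation} \label{eq:equiv}
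\phi(U)\le\lambda \quad\Longleftrightarrow\quad f_\lambda(U)\le f_\lambda(T)\ \text{ for all } T\subseteq U.
\end{equation}

\section{Common Code Approach} \label{sec:CC}

\subsection{Rate Under the CC Approach}

\begin{thm}[{cf.\ \cite[Theorem 1]{Lal}}] \label{thm:CC}
Let $U$ be a nonzero subspace of $V$.
\begin{enumerate}
\item[(a)] Let $\lambda>\phi(U)$, and let $A$ be a uniformly random matrix with $n$ columns and $k=\lceil n\lambda/\log q\rceil$ rows. Then $\bx_U$ can be decoded from $A\bx_U$ with an error probability whose average over $A$ tends to $0$.
\item[(b)] If some sequence of $(k\times n)$ matrices $A$ with $\limsup\frac kn\log q\le\lambda$ allows $\bx_U$ to be decoded from $A\bx_U$ with $P_e^{(n)}\to0$, then $\phi(U)\le\lambda$.
\end{enumerate}
In particular, $R_{\text{CC}}(U)=\phi(U)$.
\end{thm}
\begin{IEEEproof}
See Appendix \ref{app:CC}.
\end{IEEEproof}

\subsection{Decodable Subspaces Are Closed Under Addition}

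The random matrix in Theorem \ref{thm:CC}(a) does not depend on $U$. This gives the key step.

\begin{lem} \label{lem:sum}
For all subspaces $U$ and $U'$, we have $\phi(U+U')\le\max\{\phi(U),\phi(U')\}$.
\end{lem}
\begin{IEEEproof}
We may assume that both subspaces are nonzero. Take any $\lambda$ larger than the maximum. By Theorem \ref{thm:CC}(a), the sum of the two error probabilities tends to $0$ on average, so a single sequence of matrices of limiting rate $\lambda$ serves both $U$ and $U'$. The syndrome of $U+U'$ contains the syndromes of $U$ and $U'$, and the blocks of $U$ and $U'$ determine the block of $U+U'$. The same matrices therefore serve $U+U'$, and Theorem \ref{thm:CC}(b) gives $\phi(U+U')\le\lambda$.
\end{IEEEproof}

\section{The Subspace Chain and the Selected Subspace Approach} \label{sec:chain}

For real $\lambda$, let $M_\lambda$ be the sum of the finitely many subspaces $U$ with $\phi(U)\le\lambda$. Below, ``largest'' always means ``containing all the others.''

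\begin{lem} \label{lem:M}
$M_\lambda$ is the largest subspace on which $\phi$ is at most $\lambda$. It is also the largest minimizer of $f_\lambda$.
\end{lem}
\begin{IEEEproof}
The first claim follows from Lemma \ref{lem:sum}. If $U$ minimizes $f_\lambda$, then $\phi(U)\le\lambda$ by \eqref{eq:equiv}, so $U\subseteq M_\lambda$. Applying \eqref{eq:equiv} to $M_\lambda$ now gives $f_\lambda(M_\lambda)\le f_\lambda(U)$, so $M_\lambda$ is a minimizer too.
\end{IEEEproof}

\begin{thm}[{Subspace chain; \cite[Theorem 3]{Lal}}] \label{thm:chain}
There is a unique chain $\{0\}=W^{(0)}\subsetneq W^{(1)}\subsetneq\cdots\subsetneq W^{(r)}=V$, necessarily with $r\le m$, such that for $1\le j\le r$,
\begin{enumerate}
\item $W^{(j)}$ minimizes $\cH_N(U|W^{(j-1)})$ over all $U\supsetneq W^{(j-1)}$, and
\item every other minimizer is strictly contained in $W^{(j)}$.
\end{enumerate}
The numbers $\lambda_j=\cH_N(W^{(j)}|W^{(j-1)})$ satisfy $\lambda_1<\cdots<\lambda_r$. Moreover, with $\lambda_0=-\infty$ and $\lambda_{r+1}=+\infty$, we have for $0\le j\le r$
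\begin{equation} \label{eq:steps}
\phi(W^{(j)})=\lambda_j, \qquad\qquad M_\lambda=W^{(j)}\ \text{ for }\ \lambda_j\le\lambda<\lambda_{j+1}.
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix \ref{app:chain}.
\end{IEEEproof}

\begin{note}
A reader who wants the chain without any coding theorem can obtain Lemma \ref{lem:M} from one classical uncrossing step. Let $M$ be a minimizer of $f_\lambda$ of maximal dimension. Like every minimizer, it has $\phi(M)\le\lambda$ by \eqref{eq:equiv}. If $\phi(U)\le\lambda$, then
\[
f_\lambda(M+U)-f_\lambda(M)\ \le\ f_\lambda(U)-f_\lambda(U\cap M)\ \le\ 0.
\]
The first inequality holds because conditioning reduces entropy and $\rho_{M+U}-\rho_M=\rho_U-\rho_{U\cap M}$. The second is \eqref{eq:equiv}. Thus $M+U$ is a minimizer, which forces $U\subseteq M$. Hence $M=M_\lambda$, and Lemma \ref{lem:M} follows. Appendix \ref{app:chain} uses only that lemma and \eqref{eq:identity}.
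\end{note}

\subsection{The Optimal Subspace Under the SS Approach}

\begin{thm}[{\cite[Theorem 5]{Lal}}] \label{thm:SS}
Let $W$ be a nonzero subspace, and let $j$ be the least index with $W\subseteq W^{(j)}$. Then $W^{(j)}$ is an optimal subspace for the SS approach, and
\[
R_{\text{SS}}(W)\ =\ \lambda_j\ =\ \cH_N(W^{(j)}|W^{(j-1)}).
\]
\end{thm}
\begin{IEEEproof}
By Theorem \ref{thm:CC} and \eqref{eq:steps}, the choice $W^{(j)}$ has rate $\lambda_j$. If some $U\supseteq W$ had rate $\lambda=\phi(U)<\lambda_j$, then $W\subseteq U\subseteq M_\lambda\subseteq W^{(j-1)}$, contrary to the choice of $j$.
\end{IEEEproof}

\subsection{Sources Derived From Independent Variables}

The description by $M_\lambda$ also makes the chain easy to compute. The next lemma justifies Example \ref{ex:intro} and is not used elsewhere.

\begin{lem}[{cf.\ \cite[Lemma 4]{Lal}}] \label{lem:indep}
If $V$ has a basis of statistically independent variables $Y_1,\ldots,Y_m$, then $M_\lambda=\langle Y_i : H(Y_i)\le\lambda\rangle$.
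\end{lem}
\begin{IEEEproof}
Since $\phi(\langle Y_i\rangle)=H(Y_i)$, the right side lies in $M_\lambda$. Conversely, suppose that some element of $M_\lambda$ has a nonzero coefficient on $Y_i$. Let $K$ be the span of the other $m-1$ basis elements. Then $M_\lambda+K=V$, and $T=M_\lambda\cap K$ has codimension one in $M_\lambda$. As conditioning reduces entropy,
\[
H(Y_i)\ =\ \cH(V)-\cH(K)\ \le\ \cH(M_\lambda)-\cH(T)\ \le\ \phi(M_\lambda)\ \le\ \lambda.
\]
\end{IEEEproof}

\section{Nested Codes Approach} \label{sec:NC}

Write $\rho_\ell$ for the dimension of $W^{(\ell)}$. A receiver that has decoded $W^{(\ell-1)}$ can compute any syndrome of that subspace for itself. It therefore needs the next, longer syndrome from only $m-\rho_{\ell-1}$ sources, after which the decoder of Theorem \ref{thm:CC} applies unchanged.

\begin{thm}[{\cite[Sec.~V-B, Theorems 9 and 10]{Lal}}] \label{thm:NC}
Let $W$ and $j$ be as in Theorem \ref{thm:SS}. Nested codes compute $W^{(j)}$, and hence $W$, at the sum rate
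\begin{equation} \label{eq:NC}
R^{\text{(sum)}}_{\text{NC}}\ =\ \sum_{\ell=1}^{r}(\rho_\ell-\rho_{\ell-1})\min\{\lambda_\ell,\lambda_j\}\ =\ \cH(W^{(j-1)})+(m-\rho_{j-1})\lambda_j.
\end{equation}
This is at most the SS sum rate $mR_{\text{SS}}(W)$, with equality iff $j=1$. It is at most the SW sum rate $\cH(V)$, with equality iff $j=r$.
\end{thm}
\begin{IEEEproof}
The first expression in \eqref{eq:NC} is achieved in Appendix \ref{app:NC}. It equals the second because $(\rho_\ell-\rho_{\ell-1})\lambda_\ell=\cH(W^{(\ell)})-\cH(W^{(\ell-1)})$. Replacing each minimum by $\lambda_j$ gives $m\lambda_j$, and replacing it by $\lambda_\ell$ gives $\cH(V)$. The equality cases follow from $\lambda_1<\cdots<\lambda_r$.
\end{IEEEproof}

\vspace{0.1in}

In Example \ref{ex:intro}, the NC sum rate is $H(Y_1)+2H(Y_2)$. This is below both the SS sum rate $3H(Y_2)$ and the SW sum rate $H(Y_1)+H(Y_2)+1$.

\appendices

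\section{Proof of Theorem \ref{thm:CC}} \label{app:CC}

For $T\subseteq U$ and a linear map $y:U\to\Fq^n$, let $d_T=\rho_U-\rho_T$ and $p_T(y)=P(\bx_T=y|_T)$.

\textit{Achievability}: Among the linear maps $y$ with $Ay=A\bx_U$, the decoder outputs one that maximizes $p_U(y)$. Condition on $\bx_U=x$, and call $y\ne x$ a \emph{rival} if $p_U(y)\ge p_U(x)$. An error requires a rival with $A(y-x)=0$.

Consider the rivals for which $\ker(y-x)$ is a given subspace $T\subsetneq U$. They agree with $x$ on $T$, so their probabilities add up to at most $p_T(x)$. There are therefore at most $p_T(x)/p_U(x)$ of them. For each one, the image of $y-x$ has dimension $d_T$, so $A$ annihilates it with probability $q^{-kd_T}$. By the union bound, the average error probability is at most
\[
\sum_{T\subsetneq U}\mathbb{E}\left[\min\left\{1,\ q^{-kd_T}\,\frac{p_T(\bx_U)}{p_U(\bx_U)}\right\}\right].
\]
By the weak law of large numbers,
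\[
\frac1n\log\left(q^{-kd_T}\,\frac{p_T(\bx_U)}{p_U(\bx_U)}\right)\ \longrightarrow\ \cH(U)-\cH(T)-\lambda d_T
\]
in probability, and the limit is negative because $\lambda>\phi(U)$. Each minimum is thus bounded by $1$ and tends to $0$ in probability. Hence each of the finitely many expectations tends to $0$.

\textit{Converse}: Fix $T\subsetneq U$. Given $\bx_T$, the map $A\bx_U$ is determined by its values on $d_T$ further basis vectors, so it takes at most $q^{kd_T}$ values. By Fano's inequality,
\begin{align*}
n\bigl(\cH(U)-\cH(T)\bigr)\ =\ H(\bx_U|\bx_T)\ &\le\ H(A\bx_U|\bx_T)+H(\bx_U|A\bx_U)\\
&\le\ kd_T\log q+1+P_e^{(n)}nm\log q.
\end{align*}
Dividing by $nd_T$ and letting $n\to\infty$ gives $\cH_N(U|T)\le\lambda$.

\section{Proof of Theorem \ref{thm:chain}} \label{app:chain}

By its definition, $M_\lambda$ grows with $\lambda$, equals $\{0\}$ for negative $\lambda$, and equals $V$ for $\lambda\ge\phi(V)$. Let $W^{(0)}\subsetneq\cdots\subsetneq W^{(r)}$ be its distinct values, and \emph{define} $\lambda_j=\phi(W^{(j)})$ for $0\le j\le r$. By the first part of Lemma \ref{lem:M}, $M_\lambda=W^{(j)}$ where $j$ is the largest index with $\lambda_j\le\lambda$. Every index arises in this way for some $\lambda$, so $\lambda_0<\lambda_1<\cdots<\lambda_r$, and \eqref{eq:steps} holds.

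Fix $j\ge1$. By the second part of Lemma \ref{lem:M}, $W^{(j-1)}$ minimizes $f_\lambda$ for all $\lambda$ just below $\lambda_j$. By continuity in $\lambda$, it also minimizes $f_{\lambda_j}$. Identity \eqref{eq:identity} then shows that every $U\supsetneq W^{(j-1)}$ satisfies
\[
\cH_N(U|W^{(j-1)})\ \ge\ \lambda_j,
\]
with equality iff $U$ minimizes $f_{\lambda_j}$. The largest such minimizer is $M_{\lambda_j}=W^{(j)}$. This proves 1), 2) and $\lambda_j=\cH_N(W^{(j)}|W^{(j-1)})$. The chain is unique because 1) and 2) determine $W^{(j)}$ from $W^{(j-1)}$.

\section{Construction of the Nested Codes} \label{app:NC}

For $1\le\ell\le r+1$, let
\[
I_\ell\ =\ \bigl\{\,i : X_i\notin W^{(\ell-1)}+\langle X_{i+1},\ldots,X_m\rangle\,\bigr\},
\]
so that $\{1,\ldots,m\}=I_1\supseteq\cdots\supseteq I_{r+1}=\emptyset$. When $X_m,\ldots,X_1$ are adjoined to $W^{(\ell-1)}$ in turn, the dimension rises exactly at the indices in $I_\ell$. Hence
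\begin{equation} \label{eq:complement}
V\ =\ W^{(\ell-1)}\oplus\langle X_i : i\in I_\ell\rangle, \qquad |I_\ell|=m-\rho_{\ell-1}.
\end{equation}

Fix $\delta>0$. For $\ell\le j$, let $A^{(\ell)}$ consist of the first $\lceil n(\lambda_\ell+\delta)/\log q\rceil$ rows of one uniformly random matrix. Each $A^{(\ell)}$ is itself uniform, and $\phi(W^{(\ell)})=\lambda_\ell$. By Theorem \ref{thm:CC}(a), we can therefore fix realizations for which the $j$ decoders $A^{(\ell)}\bx_{W^{(\ell)}}\mapsto\bx_{W^{(\ell)}}$ have total error probability tending to $0$.

Each of the $\rho_\ell-\rho_{\ell-1}$ sources in $I_\ell\setminus I_{\ell+1}$ encodes with $A^{(\min\{\ell,j\})}$, at limiting rate $\min\{\lambda_\ell,\lambda_j\}+\delta$. Since the matrices are nested, the receiver holds $A^{(\ell)}\mathbf{X}_i$ whenever $\ell\le j$ and $i\in I_\ell$.

At stage $\ell=1,\ldots,j$, the receiver multiplies the previously decoded block of $W^{(\ell-1)}$ by $A^{(\ell)}$; at the first stage this block is trivial. By \eqref{eq:complement}, it then knows $A^{(\ell)}\bx_V$, and in particular $A^{(\ell)}\bx_{W^{(\ell)}}$, from which it decodes $\bx_{W^{(\ell)}}$. All stages succeed whenever each of the $j$ decoders is correct on its true syndrome, so $P_e^{(n)}\to0$. As $\delta$ is arbitrary, the first expression in \eqref{eq:NC} is an achievable sum rate.

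\end{document}
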